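\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Functional identities and rank one matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Bre\v sar and \v Spenko that
the multilinear solutions of
$\sum_{k\in K}F_k(\ol x_m^k)x_k=\sum_{l\in L}x_lG_l(\ol x_m^l)$
on $M_n(\F)$ are standard modulo one-sided identities. On rank one
matrices the theorem reduces to the formula
$(X'\otimes Y)\cap(X\otimes Y')=X'\otimes Y'$ for subspaces
$X'\subseteq X$, $Y'\subseteq Y$. Their description of one-sided
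identities is also proved by elementary means. The field $\F$ is arbitrary.
\end{abstract}

\thanks{2020 {\em Math. Subj. Class.} Primary 16R60. Secondary 15A69, 16R50.}

\maketitle

\section{Introduction}

In a functional identity the variables range over a ring and the
unknowns are functions on this ring. Much of the theory, as presented in
the book \cite{BCM} and the survey \cite{Bre}, rests on the identity
\begin{equation}\label{fi}
\sum_{k\in K}F_k(\ol x_m^k)x_k=\sum_{l\in L}x_lG_l(\ol x_m^l).
\end{equation}
Here $K,L\subseteq\N_m=\{1,\dots,m\}$, and $\ol x_m^k$ is the tuple
$(x_1,\dots,x_m)$ with $x_k$ left out. In this paper the $x_i$ range over
$M_n(\F)$, where $\F$ is any field, and the unknowns
$F_k,G_l:M_n(\F)^{m-1}\to M_n(\F)$ are multilinear.

The general theory settles \eqref{fi} when $|K|,|L|\le n$: all solutions
are then {\em standard} \cite[Corollary 2.23]{BCM}. For larger index sets
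the Cayley-Hamilton theorem produces further solutions. After identities
in one variable \cite{BS1} and quasi-identities \cite{BPS} had been
studied, Bre\v sar and \v Spenko \cite{BS} determined all multilinear
solutions of \eqref{fi}. Their main theorem \cite[Theorem 4.7]{BS} says
that each of them is {\em standard modulo one-sided identities}. A
companion result \cite[Proposition 3.2 and Theorem 3.4]{BS} traces the
solutions of one-sided identities back to the Cayley-Hamilton identity.

The proof of the main theorem in \cite{BS}, which is the only one we know
of, treats \eqref{fi} as a syzygy. It starts from two Gr\"obner bases
supplied by a theorem of Onn \cite{On}, and uses determinantal identities
and Buchberger's criterion to show that their union is the multilinear
part of a Gr\"obner basis. Schreyer's theorem then reduces the problem to
the case $|K|,|L|\le n$, where the general theory applies.

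We will see that none of these tools is needed. Substitute $x_i=u_iv_i$,
a column times a row, and multiply \eqref{fi} by a row $v_0$ on the left
and a column $u_0$ on the right. The terms on the left-hand side acquire
the factors $v_ku_0$, and those on the right-hand side the factors
$v_0u_l$. These two families of factors {\em have no variable in common}.
The common value of the two sides is therefore a combination of the
products $(v_0u_l)(v_ku_0)$, and its coefficients are the required
standard solution. Trading matrix variables for vectors and covectors is
a classical device of invariant theory, used in particular by Procesi
\cite{Pro} for trace identities. Our contribution is the observation
that it separates the two sides of \eqref{fi}.

Section \ref{s2} deals with one-sided identities. It is included so that
the whole solution of \eqref{fi} is obtained from linear algebra. We
follow the reduction to syzygies from \cite{BS}, but prove the necessary
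fact about them directly. Section \ref{s3} contains the proof of the main
theorem, Theorem \ref{main}. This proof uses no result of Section
\ref{s2} and can be read first. We close by combining the two theorems.

\section{One-sided functional identities and determinants}\label{s2}

Throughout the paper, $u_i$ denotes a column and $v_i$ a row of length
$n$. We write $e_1,\dots,e_n$ for the standard basis of rows, so that
$e_{ij}=e_i^te_j$ are the matrix units. A {\em form} is a scalar-valued
multilinear function, and a multilinear function of no variables is a
constant. The symbols $\ol x_m^{kl}$ and $\ol x_m^I$ indicate that the
entries with indices in $\{k,l\}$ and $I$, respectively, are left out.

\subsection{Multilinear syzygies}
The first lemma is the multilinear case of the known description of the
syzygies on a generic matrix (see \cite{BR} or \cite[Theorem 7.2]{On}).
Our proof makes the usual reduction by the diagonal terms of maximal
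minors, and then evaluates at a single point.

\begin{lemma}\label{syz}
Let $f_1,\dots,f_m$ be forms satisfying
$\sum_{k=1}^m f_k(\ol v_m^k)v_k=0$. Then there are forms $\mu_I$, indexed
by the subsets $I=\{i_1<\dots<i_{n+1}\}$ of $\N_m$, such that
\[
f_k(\ol v_m^k)=\sum_{I,s:\ i_s=k}(-1)^{n+1-s}\mu_I(\ol v_m^I)
\det(v_{i_1},\dots,\widehat{v_{i_s}},\dots,v_{i_{n+1}}),\quad k\in\N_m.
\]
\end{lemma}

\begin{proof}
Regard the coordinates $v_{k1},\dots,v_{kn}$ of $v_k$ as indeterminates
(by multilinearity this is harmless even if $\F$ is finite), and adjoin
one more, $v_{k,n+1}$. We encode the tuple $(f_k)$ by the polynomial
\[
f=\sum_{k=1}^m f_k\,v_{k,n+1},
\]
and call $f$ a {\em syzygy} if $\sum_k f_kv_k=0$. This means that for
each $j\in\N_n$ it vanishes under the substitution
$v_{k,n+1}\mapsto v_{kj}$, $k\in\N_m$. Put
$\Delta_I=\det(v_{ij})_{i\in I,\,j\in\N_{n+1}}$. Then
$\mu(\ol v_m^I)\Delta_I$ is a syzygy for every form $\mu$. Expanding
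$\Delta_I$ along its last column, we see that our task is to write $f$ as
a sum of such syzygies.

Identify the monomial $v_{1w_1}\cdots v_{mw_m}$ with the word
$w=w_1\dots w_m$. Each word occurring in $f$ contains the letter $n+1$
exactly once. If such a word has the subsequence $1,2,\dots,n+1$ in the
positions $I$, then it is the lexicographically smallest word of
$\big(\prod_{i\notin I}v_{iw_i}\big)\Delta_I$. Subtracting a multiple of
this syzygy replaces it by larger words. After finitely many steps no
word of $f$ has the subsequence $1,2,\dots,n+1$. We claim that now $f=0$.

Suppose not. Replacing $n+1$ by $j$ in two words makes them rearrangements
of each other only if they were so before. Hence the part of $f$ supported
on one rearrangement class is again a syzygy, and we may assume that all
words of $f$ are rearrangements of each other.

Given a word $w$, search it from left to right for the letters
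$1,2,3,\dots$ in turn, and let $c_k(w)$ be the letter sought after $k$
steps. That is, $c_0(w)=1$ and
\[
c_k(w)=\begin{cases}c_{k-1}(w)+1&\text{if }w_k=c_{k-1}(w),\\
c_{k-1}(w)&\text{otherwise.}\end{cases}
\]
In both cases $c_k(w)\ne w_k$. Let $p$ be the rightmost position in which
$n+1$ appears in some word of $f$. Among the words of $f$ with $w_p=n+1$
choose one for which $(c_1(w),\dots,c_m(w))$ is lexicographically largest,
and write $c_k=c_k(w)$. For $k<p$ we have $c_k\le n$, as $w$ has no
subsequence $1,2,\dots,n+1$. We can thus evaluate $f$ at
\[
v_k=\begin{cases}e_{w_k}-e_{c_k}&\text{if }k<p,\\
e_1&\text{if }k=p,\\ e_{w_k}&\text{if }k>p,\end{cases}
\qquad v_{k,n+1}=v_{k1}+\dots+v_{kn}.
\]
The result is the sum of the coordinates of $\sum_kf_kv_k$, so it is $0$.
Since $w$ takes the value $1$, another word $w'$ of $f$ takes a nonzero
value. As $v_{k,n+1}=0$ for $k<p$, the choice of $p$ forces $w'_p=n+1$.
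Consequently $w'_k=w_k$ for $k\ge p$, and $w'_k\in\{w_k,c_k\}$ for $k<p$.

Let $k$ be the first position in which $w$ and $w'$ differ, so that
$w'_k=c_k$. If $c_k=c_{k-1}$, then $c_k(w')=c_k+1$ while $c_i(w')=c_i$ for
$i<k$, contrary to the choice of $w$. Otherwise $w_k=c_{k-1}<c_i$ for all
$i\ge k$. Passing from $w$ to $w'$ then removes an occurrence of the
letter $w_k$ and creates none, although $w'$ is a rearrangement of $w$.
This contradiction proves the claim.
\end{proof}

\subsection{Left-sided identities and the Cayley-Hamilton identity}
Consider the {\em left-sided identity}
\begin{equation}\label{left}
\sum_{k\in K}F_k(\ol x_m^k)x_k=0.
\end{equation}
Transposing both the arguments and the values of its solutions gives
exactly the solutions of the corresponding right-sided identity, so the
latter needs no separate discussion.

The full linearization of a homogeneous polynomial map $q$ of degree $r$
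is the coefficient of $t_1\cdots t_r$ in $q(t_1y_1+\dots+t_ry_r)$. Let $D$
and $B$ be the full linearizations of the determinant and of the adjugate.
Linearizing the Cayley-Hamilton identity, written as
$\adj(y)y=\det(y)1$, we get
\[
\tilde Q_n(y_1,\dots,y_n):=\sum_{s=1}^nB(\ol y_n^s)y_s=D(y_1,\dots,y_n)1.
\]
Up to sign, $\tilde Q_n$ is what \cite{BS} calls the noncentral part of
the multilinear Cayley-Hamilton polynomial. It follows that
\begin{equation}\label{ch}
[\tilde Q_n(y_1,\dots,y_n),y_{n+1}]
=D(y_1,\dots,y_n)y_{n+1}-\sum_{s=1}^ny_{n+1}B(\ol y_n^s)y_s=0.
\end{equation}
Take $I=\{i_1<\dots<i_{n+1}\}\subseteq K$, put $y_s=a_sx_{i_s}$ with
$a_s\in M_n(\F)$, and multiply \eqref{ch} by a form $\mu=\mu(\ol x_m^I)$.
This yields a solution of \eqref{left}, namely
\begin{equation}\label{chs}
F_{i_s}=-\mu\,y_{n+1}B(\ol y_n^s)a_s\quad(s\le n),\qquad
F_{i_{n+1}}=\mu\,D(y_1,\dots,y_n)a_{n+1},
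\end{equation}
with $F_k=0$ for $k\notin I$. We call it a {\em Cayley-Hamilton solution}.
The choice of the $a_s$ in the next lemma is taken from \cite{BS}.

\begin{lemma}\label{cramer}
Let $\ell,j_1,\dots,j_{n+1}\in\N_n$, and let $r_s$ be the $j_s$-th row of
$x_{i_s}$. If $a_s=e_{sj_s}$ for $s\le n$ and $a_{n+1}=e_{\ell j_{n+1}}$,
then \eqref{chs} reads
\begin{equation}\label{dets}
F_{i_s}=(-1)^{n+1-s}\mu\,\det(r_1,\dots,\widehat{r_s},\dots,r_{n+1})\,
e_{\ell j_s},\quad 1\le s\le n+1.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the matrix with rows $r_1,\dots,r_n$, and let
$T={\rm diag}(t_1,\dots,t_n)$. Then $\sum_{s\le n}t_sy_s=TR$. From
$\det(TR)=t_1\cdots t_n\det(R)$ and $\adj(TR)=\adj(R)\adj(T)$ we obtain
$D(y_1,\dots,y_n)=\det(R)$ and $B(\ol y_n^s)=\adj(R)e_{ss}$. The first
formula settles the case $s=n+1$. For $s\le n$ the second one gives
$F_{i_s}=-\mu\,\delta_se_{\ell j_s}$, where $\delta_s$ is the $s$-th entry
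of $r_{n+1}\adj(R)$. This entry is the determinant of $R$ with $r_s$
replaced by $r_{n+1}$, that is,
$\delta_s=(-1)^{n-s}\det(r_1,\dots,\widehat{r_s},\dots,r_{n+1})$.
\end{proof}

The following theorem combines Proposition 3.2 and Theorem 3.4 of
\cite{BS}. The latter is phrased there through generalized polynomials
representing the $F_k$; we work with the functions themselves.

\begin{theorem}\label{one}
Every multilinear solution of \eqref{left} on $M_n(\F)$ is a sum of
solutions of the form \eqref{dets} with $I\subseteq K$. In particular, it
is a sum of Cayley-Hamilton solutions.
\end{theorem}

\begin{proof}
Expand the $F_k$ in monomials in the entries of the $x_i$, $i\notin K$.
The coefficients of each monomial solve \eqref{left} in the remaining
variables, and the monomial can be absorbed into $\mu$. So let $K=\N_m$.

For $\ell\in\N_n$ and $J=(j_1,\dots,j_m)\in\N_n^m$, substitute
$x_i=e_{j_i}^tv_i$ and denote the $(\ell,j_k)$ entry of $F_k$ by
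$f_k^{\ell J}(\ol v_m^k)$. The $\ell$-th row of \eqref{left} becomes
$\sum_kf_k^{\ell J}v_k=0$. On the other hand, an arbitrary matrix $x_i$
equals $\sum_je_j^t(e_jx_i)$, so multilinearity gives
\[
F_k(\ol x_m^k)=\sum_{\ell,J}
f_k^{\ell J}\big((e_{j_i}x_i)_{i\ne k}\big)\,e_{\ell j_k}.
\]
Insert here the expressions for the $f_k^{\ell J}$ provided by Lemma
\ref{syz}. Each triple $(\ell,J,I)$ contributes a solution of the form
\eqref{dets}, with $j_{i_s}$ in the role of $j_s$.
\end{proof}

\section{Two-sided functional identities and tensor products}\label{s3}

\subsection{Standard solutions}
We first recall the terminology of \cite{BCM,BS}. A multilinear solution
of \eqref{fi} is {\em standard modulo one-sided identities} if
\begin{equation}\label{std}
\begin{aligned}
F_k(\ol x_m^k)&=\sum_{l\in L\setminus\{k\}}x_lp_{kl}(\ol x_m^{kl})
+\lambda_k(\ol x_m^k)+\varphi_k(\ol x_m^k),&&k\in K,\\
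G_l(\ol x_m^l)&=\sum_{k\in K\setminus\{l\}}p_{kl}(\ol x_m^{kl})x_k
+\lambda_l(\ol x_m^l)+\psi_l(\ol x_m^l),&&l\in L,
\end{aligned}
\end{equation}
where $p_{kl},\varphi_k,\psi_l$ are multilinear functions with values in
$M_n(\F)$, the $\lambda_i$ are forms (scalar-valued multilinear functions)
with $\lambda_i=0$ for $i\notin K\cap L$, and
\begin{equation}\label{rest}
\sum_{k\in K}\varphi_k(\ol x_m^k)x_k=0=\sum_{l\in L}x_l\psi_l(\ol x_m^l).
\end{equation}
It is {\em standard} if all $\varphi_k$ and $\psi_l$ can be taken to be $0$.

\subsection{Separating the variables}
Let $u_0,\dots,u_m$ be column variables and $v_0,\dots,v_m$ row variables.
A form in a matrix $x$ can be prescribed freely on the matrix units
$e_a^te_b$, and a form in a column $u$ and a row $v$ can be prescribed
freely on the pairs $(e_a^t,e_b)$. The substitution $x_i=u_iv_i$ therefore
identifies the forms in any set of the $x_i$ with the forms in the
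corresponding $u_i,v_i$. Likewise, the forms in $v_0,u_0$ are the functions
$v_0au_0$ with a unique $a\in M_n(\F)$. Hence, for each $I\subseteq\N_m$,
\begin{equation}\label{dict}
H\mapsto H^\circ=v_0\,H\big((u_iv_i)_{i\in I}\big)\,u_0
\end{equation}
is a linear bijection from the multilinear $M_n(\F)$-valued functions of
the $x_i$, $i\in I$, onto the forms in the $u_i,v_i$, $i\in I\cup\{0\}$.

We divide the vector variables into two groups. Let
\begin{align*}
X&=\text{the space of forms in }u_0,v_1,\dots,v_m,\\
Y&=\text{the space of forms in }v_0,u_1,\dots,u_m.
\end{align*}
Multiplication identifies $X\otimes Y$ with the space of forms in all
$2m+2$ variables. For $k,l\in\N_m$ define the subspaces
\[
X_k=\{(v_ku_0)f(\ol v_m^k)\mid f\text{ a form}\}\subseteq X,\qquad
Y_l=\{(v_0u_l)g(\ol u_m^l)\mid g\text{ a form}\}\subseteq Y.
\]
Thus $X_k\otimes Y$ consists of all products of $v_ku_0$ with a form in
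the remaining variables. The same holds for $X\otimes Y_l$ and the factor
$v_0u_l$, and for $X_k\otimes Y_l$ and the factor $(v_0u_l)(v_ku_0)$.

\begin{lemma}\label{key}
Let $H:M_n(\F)^m\to M_n(\F)$ be multilinear.
\begin{enumerate}
\item[{\rm (a)}] If $H=F(\ol x_m^k)x_k$ with $F$ multilinear, then
$H^\circ\in X_k\otimes Y$.
\item[{\rm (b)}] If $H=x_lG(\ol x_m^l)$ with $G$ multilinear, then
$H^\circ\in X\otimes Y_l$.
\item[{\rm (c)}] If $H^\circ\in X_k\otimes Y_l$, then
$H=x_lp(\ol x_m^{kl})x_k$ for a multilinear function $p$ when $k\ne l$,
and $H=\lambda(\ol x_m^k)x_k$ for a form $\lambda$ when $k=l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_i=u_iv_i$ throughout. In (a) we have $H^\circ=(v_0Fu_k)(v_ku_0)$,
and in (b) we have $H^\circ=(v_0u_l)(v_lGu_0)$.

In (c), write $H^\circ=(v_0u_l)\,h\,(v_ku_0)$, where $h$ is a form in
$\ol u_m^l$ and $\ol v_m^k$. If $k\ne l$, the variables of $h$ are
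$v_l$, $u_k$, and the pairs $u_i,v_i$ with $i\in\N_m\setminus\{k,l\}$.
By \eqref{dict}, with $v_l,u_k$ in place of $v_0,u_0$, we have
$h=v_lp(\ol x_m^{kl})u_k$ for a multilinear function $p$. Hence
\[
H^\circ=v_0(u_lv_l)\,p\,(u_kv_k)u_0=(x_lpx_k)^\circ.
\]
If $k=l$, the variables of $h$ are just the pairs $u_i,v_i$ with
$i\in\N_m\setminus\{k\}$. Then $h=\lambda(\ol x_m^k)$ for a form $\lambda$,
and $H^\circ=\lambda\,v_0(u_kv_k)u_0=(\lambda x_k)^\circ$. As \eqref{dict}
is injective, (c) follows.
\end{proof}

\subsection{The main theorem}
The only other ingredient is a textbook fact: for subspaces
$X'\subseteq X$ and $Y'\subseteq Y$,
\begin{equation}\label{cap}
(X'\otimes Y)\cap(X\otimes Y')=X'\otimes Y'.
\end{equation}
Indeed, extend bases of $X'$ and $Y'$ to bases of $X$ and $Y$. A tensor
lies in the left-hand side exactly when every basis element
$\xi\otimes\eta$ occurring in it has $\xi\in X'$ and $\eta\in Y'$.

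\begin{theorem}[{Bre\v sar and \v Spenko \cite[Theorem 4.7]{BS}}]\label{main}
Let $\F$ be a field, let $m,n\ge1$, and let $K,L\subseteq\N_m$. Then all
multilinear solutions of \eqref{fi} on $M_n(\F)$ are standard modulo
one-sided identities.
\end{theorem}

\begin{proof}
Let $H$ be the common value of the two sides of \eqref{fi}, and set
$X'=\sum_{k\in K}X_k$ and $Y'=\sum_{l\in L}Y_l$. By parts (a) and (b) of
Lemma \ref{key} and by \eqref{cap},
\[
H^\circ\in(X'\otimes Y)\cap(X\otimes Y')=X'\otimes Y'
=\sum_{k\in K,\,l\in L}X_k\otimes Y_l.
\]
Since \eqref{dict} is a linear bijection, part (c) gives multilinear
functions $p_{kl}$ and forms $\lambda_i$ such that
\begin{equation}\label{H}
H=\sum_{\substack{k\in K,\,l\in L\\k\ne l}}x_lp_{kl}(\ol x_m^{kl})x_k
+\sum_{i\in K\cap L}\lambda_i(\ol x_m^i)x_i.
\end{equation}
Put $\lambda_i=0$ for $i\notin K\cap L$, and take \eqref{std} as the
definition of $\varphi_k$ and $\psi_l$. These functions are multilinear.
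By \eqref{H}, each of the two sums in \eqref{rest} equals $H-H=0$.
\end{proof}

\subsection{An application: The complete solution}
Applying Theorem \ref{one} to the two identities in \eqref{rest}, we
recover the full description from \cite{BS}.

\begin{corollary}
The multilinear solutions of \eqref{fi} on $M_n(\F)$ are exactly the sums
of a standard solution, Cayley-Hamilton solutions $(F_k)_{k\in K}$ with
all $G_l=0$, and transposed Cayley-Hamilton solutions $(G_l)_{l\in L}$
with all $F_k=0$. If $|K|,|L|\le n$, then all of them are standard.
\end{corollary}

\begin{proof}
Every such sum solves \eqref{fi}, and the converse follows from Theorems
\ref{main} and \ref{one}. Solutions of the second and third kind require
a subset of $K$ or of $L$ with $n+1$ elements, so they do not occur when
$|K|,|L|\le n$.
\end{proof}

The last assertion is the case of \cite[Corollary 2.23]{BCM} on which the
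proof in \cite{BS} relies. In the present approach it is obtained as a
consequence.

\end{document}
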